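\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Heat flow]{Heat flow out of a compact manifold:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Van den Berg and Gilkey showed that the heat content of a compact domain in a larger
Riemannian manifold has a complete short time asymptotic series, and they computed the first three
boundary coefficients. Their operator is any operator of Laplace type, and their initial temperature may be
singular at the boundary. We derive both results from the Leibniz rule, integration by parts, and
Taylor's theorem. The argument gives a closed formula for every coefficient, and it corrects one printed constant.\\
Subject classification: 58J32; 58J35; 35K20
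\end{abstract}
\maketitle

\section{Introduction}
\subsection{Basic assumptions}\label{sect-1.1}
Throughout, $(M,g)$ is an $m$-dimensional Riemannian manifold and $D$ is an operator of Laplace type on a vector
bundle $V$ over $M$. We do not assume that $D$ is self-adjoint. Let $\Omega$ be a compact $m$-dimensional
submanifold of the interior of $M$ with smooth non-empty boundary. The ambient manifolds considered by
van den Berg and Gilkey \cite{BG} are covered by the following list:
\begin{enumerate}
\item $M$ is closed.
\item $M$ is Euclidean space.
\item $M$ is compact with smooth boundary, and Dirichlet conditions hold on $\partial M$.
\end{enumerate}
Fix $r\in C^\infty(M)$ which is positive in the interior of $\Omega$, negative on $M\setminus\Omega$, and equal to
the signed distance to $\partial\Omega$ near $\partial\Omega$. Fix $\alpha\in\mathbb{C}$ with $\Re(\alpha)<1$.
The {\it initial temperature} is a section $\phi$ of $V$ over the interior of $\Omega$ such that $r^\alpha\phi$
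extends smoothly to $\Omega$. The {\it specific heat} is a smooth section $\rho$ of $V^*|_\Omega$.
Their extensions by zero, $\phi_\Omega$ and $\rho_\Omega$, are integrable on $M$.

\subsection{Heat content}
Let $u(t):=e^{-tD}\phi_\Omega$. With $\langle\cdot,\cdot\rangle$ the pairing of $V$ and $V^*$, the
{\it heat content of $\Omega$ in $M$} is
$$\beta_\Omega(t):=\int_\Omega\langle u(t),\rho\rangle dx\,.$$
All that we shall use about $u$ is that it is smooth for $t>0$ on some open neighbourhood $\mathcal{O}$ of $\Omega$ in the
interior of $M$, and that it solves the initial value problem there:
\begin{equation}\label{eqn-1.a}
(\partial_t+D)u=0\text{ for }t>0,\qquad u(t)\rightarrow\phi_\Omega\text{ in }L^1(\mathcal{O})\text{ as }t\downarrow0\,.
\end{equation}
This is standard in the three settings above; the reason is recalled in Section~\ref{sect-4}.
We can therefore treat them together. The following result is \cite[Theorems 1.2 and 1.3]{BG}:

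\begin{theorem}\label{thm-1.1}
As $t\downarrow0$, the heat content has a complete asymptotic series
$$\beta_\Omega(t)\sim\sum_{n=0}^\infty t^n\beta_n^\Omega+\sum_{j=0}^\infty t^{(1+j-\alpha)/2}\beta_{j,\alpha}^{\partial\Omega}\,.$$
Each $\beta_n^\Omega$ is the integral of a locally computable invariant over $\Omega$, and each
$\beta_{j,\alpha}^{\partial\Omega}$ is the integral of such an invariant over $\partial\Omega$.
\end{theorem}

For $\phi=\rho=1$ in Euclidean space, the first boundary term is a multiple of the perimeter \cite{MPPP}, and the
term of order $t^{3/2}$ was found in \cite{AMM}. Theorem~\ref{thm-1.1} was proved in \cite{BG} with Seeley's
parameter dependent pseudo-differential calculus, followed by a heat kernel comparison for the Euclidean settings.
The first three boundary coefficients needed a second argument. Invariance theory reduces them to fifteen
constants, which were found from the interval, from products, and from warped products.
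These results are an input to the sequel \cite{BG2}, where $\rho$ is singular as well.

The simplest alternative known to us is due to Schilling \cite{Sch}. He passes to the wave equation by the spectral theorem, and
then uses finite propagation speed and the progressing wave expansion with its hierarchy of transport equations.
His method also applies to other functions of the Laplacian, but he treats only the scalar Laplacian with $\phi$ smooth and $\rho=1$.
Agrachev, Rizzi, and Rossi \cite{ARR} adapt Savo's iteration of Duhamel's principle on the half line \cite{Sa}.
They reach order $t^2$ for $\phi=\rho=1$, in the wider context of sub-Riemannian geometry.

\subsection{A Bochner formalism}
Write $Df=-(f_{;ii}+Ef)$, where ``;'' is covariant differentiation for a connection $\nabla$ on $V$ and $E$ is an
endomorphism of $V$. Both $\nabla$ and $E$ are determined by $D$; see \cite{G}. Tensor indices refer to an orthonormal frame and
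are summed when repeated. We give $V^*$ the dual connection. The formal transpose of $D$ is then
$\tilde D\eta=-(\eta_{;ii}+E^*\eta)$.

The normal geodesics identify a collar of $\partial\Omega$ in $\Omega$ with $[0,\epsilon]\times\partial\Omega$. On the collar
$dx=J(r,y)\,dr\,dy$, where $dy$ is the Riemannian measure of $\partial\Omega$ and $J(0,y)=1$.
We identify the fibres along each normal geodesic by parallel transport. For a function or section $F$
which is smooth on the collar, set
$$[F]_q:=\tfrac1{q!}\partial_r^qF|_{r=0},\qquad\text{and let}\qquad\phi_q:=[r^\alpha\phi]_q,\quad\rho_q:=[\rho]_q\,.$$
The indices $a,b$ are tangential and $e_m=\partial_r$. The second fundamental form is $L_{ab}=-r_{;ab}|_{\partial\Omega}$, so that
$L_{ab}=\delta_{ab}$ for the unit ball. The Ricci tensor is denoted by $\operatorname{Ric}$.

\subsection{Local invariants}
Let $z$ be a scalar indeterminate. Define differential operators $N$ and $Q_{k,\ell}$ on $V^*$ by
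\begin{equation}\label{eqn-1.b}
N\eta:=2r_{;i}\eta_{;i}+r_{;ii}\eta,\qquad(zN-\tilde D)^k=\sum_{\ell=0}^kz^\ell Q_{k,\ell}\,.
\end{equation}
In particular $Q_{k,0}=(-\tilde D)^k$ and $Q_{k,k}=N^k$. For $\Re(p)>0$, set
\begin{equation}\label{eqn-1.c}
\mu_\ell(p):=\frac{(-1)^{\ell+1}\,\Gamma(p)}{2\,\Gamma\big(1+\frac{p-\ell}2\big)}\,,
\end{equation}
where $1/\Gamma$ is regarded as an entire function.
In Section~\ref{sect-2}, we prove Theorem~\ref{thm-1.1} in the following explicit form:

\begin{theorem}\label{thm-1.2}
The expansion of Theorem~\ref{thm-1.1} holds with
\begin{align*}
\beta_n^\Omega&=\frac{(-1)^n}{n!}\int_\Omega\langle\phi,\tilde D^n\rho\rangle dx,\\
\beta_{j,\alpha}^{\partial\Omega}&=\sum_{\substack{2k-\ell+q=j\\0\le\ell\le k,\ q\ge0}}
\frac{\mu_\ell(1+q-\alpha)}{k!}\int_{\partial\Omega}\big[J\langle r^\alpha\phi,Q_{k,\ell}\rho\rangle\big]_q\,dy\,.
\end{align*}
\end{theorem}

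The sum is finite since $k\le j$, and its numerical coefficients are holomorphic in $\alpha$.
Each integrand is invariantly defined. In collar coordinates it is a universal expression in finitely many derivatives of
$g$, $\nabla$, $E$, $r^\alpha\phi$, and $\rho$ at the point $y$. Thus Theorem~\ref{thm-1.2} implies Theorem~\ref{thm-1.1}.
When $\alpha$ is an integer the two series have powers of $t$ in common. The formula for $\beta_n^\Omega$, which is the
one used in \cite{BG}, fixes how these are divided.

\subsection{Some terms in the asymptotic series}
The normalizing constant of \cite{BG} is
$$c_\alpha:=\frac{2^{1-\alpha}\,\Gamma(1-\frac\alpha2)}{\sqrt\pi\,(\alpha-1)}=2\mu_0(1-\alpha)\,;$$
the second equality is the duplication formula for $\Gamma$. In Section~\ref{sect-3}, we write out
Theorem~\ref{thm-1.2} for $j\le2$ and obtain the other main result of that paper, \cite[Theorem 1.6]{BG}:

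\begin{theorem}\label{thm-1.3} The first three boundary coefficients are
\begin{align*}
\beta_{0,\alpha}^{\partial\Omega}&=c_\alpha\int_{\partial\Omega}\tfrac12\langle\phi_0,\rho_0\rangle dy,\\
\beta_{1,\alpha}^{\partial\Omega}&=c_{\alpha-1}\int_{\partial\Omega}\Big\{\tfrac12\langle\phi_1,\rho_0\rangle
-\tfrac1{2(1-\alpha)}\langle\phi_0,\rho_1\rangle+\tfrac\alpha{4(1-\alpha)}L_{aa}\langle\phi_0,\rho_0\rangle\Big\}dy,\\
\beta_{2,\alpha}^{\partial\Omega}&=c_{\alpha-2}\int_{\partial\Omega}\Big\{\tfrac12\langle\phi_2,\rho_0\rangle
-\tfrac1{2(2-\alpha)}\langle\phi_1,\rho_1\rangle+\tfrac1{(1-\alpha)(2-\alpha)}\langle\phi_0,\rho_2\rangle\\
&\qquad+\tfrac{3-\alpha}{4(1-\alpha)(2-\alpha)}\big(\langle E\phi_0,\rho_0\rangle-\langle\phi_{0;a},\rho_{0;a}\rangle\big)\\
&\qquad-\tfrac{1-\alpha}{4(2-\alpha)}L_{aa}\langle\phi_1,\rho_0\rangle
-\tfrac{1+\alpha}{4(1-\alpha)(2-\alpha)}L_{aa}\langle\phi_0,\rho_1\rangle\\
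&\qquad-\Big(\tfrac{1+\alpha}{16(2-\alpha)}L_{aa}L_{bb}
+\tfrac{1-\alpha}{8(2-\alpha)}(L_{ab}L_{ab}+\operatorname{Ric}_{mm})\Big)\langle\phi_0,\rho_0\rangle\Big\}dy\,.
\end{align*}
\end{theorem}

\begin{remark}\label{rem-1.4}\rm
One constant differs from the statement in the arXiv versions of \cite{BG,BG2}. There the coefficient of $L_{aa}L_{bb}$ is printed as
$\frac{3\alpha-5}{16(2-\alpha)}$ instead of $-\frac{1+\alpha}{16(2-\alpha)}$. The printed value is a slip: the linear
relation derived for this constant in \cite[Section 3.4]{BG} gives the value above. An exact computation for the ball in
Section~\ref{sect-3.3} also rules out the printed value.
\end{remark}

\subsection{The method}
Let $H(s;t)$ be the heat flow of the step function on the line. The eikonal equation $|dr|=1$ shows that,
up to a negligible error, $\partial_t+\tilde D$ acts on sections of the form $(\partial_s^\ell H)(r;t)\,\eta$ as
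$\tilde D-N\partial_s$. This operator is of first order in $s$, so each application costs only a factor $t^{-1/2}$.
The Taylor polynomials of
$$e^{t(N\partial_s-\tilde D)}\{H(s;t)\rho\}\big|_{s=r}$$
therefore solve the dual heat equation to arbitrarily high order, and it remains to pair them with $u$.
No expansion of the heat kernel is needed, there are no transport equations to solve, and there are no
undetermined constants.

Several ingredients are borrowed. The operator $N$, and the expression of heat content coefficients through words in $N$ and
the Laplacian, come from Savo's work on the Dirichlet problem \cite{Sa}; see also \cite{ARR}.
Equation~(\ref{eqn-2.b}) is the parabolic analogue of the identity behind the progressing wave expansion used in \cite{Sch}.
Profiles in the variable $r/\sqrt t$ are classical in boundary layer theory \cite{VL}. Testing against a solution of the dual
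equation and conjugating by $J^{1/2}$ are standard devices. What we have not found in the literature is the use of the
exponential series above for this problem, and the formula of Theorem~\ref{thm-1.2}.

\section{Proof of Theorem~\ref{thm-1.1} and of Theorem~\ref{thm-1.2}}\label{sect-2}
We write down the approximate solution in Section~\ref{sect-2.1} and pair it with $u$ in Section~\ref{sect-2.2}.
The resulting integrals are expanded in Section~\ref{sect-2.3}, and the terms are collected in Section~\ref{sect-2.4}.
We extend $\rho$ to a smooth section with compact support in $\mathcal{O}$. All estimates are for $0<t\le1$ and are uniform in
$x$. We write $O(t^\infty)$ for a quantity which is $O(t^n)$ for every $n$.

\subsection{An approximate solution of the dual heat equation}\label{sect-2.1}
Set
$$\psi(s):=-\frac1{\sqrt{4\pi}}\int_s^\infty e^{-\sigma^2/4}d\sigma,\qquad H(s;t):=1+\psi(s/\sqrt t)\,.$$
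Then $\partial_tH=\partial_s^2H$. Define functions on $M\times(0,\infty)$ by
\begin{equation}\label{eqn-2.a}
H_\ell:=(\partial_s^\ell H)(r;t)=\delta_{\ell0}+t^{-\ell/2}\psi^{(\ell)}(r/\sqrt t)\,.
\end{equation}
We have $0\le H_0\le1$, and off $\partial\Omega$ the function $H_0$ tends to the characteristic function of $\Omega$ as $t\downarrow0$.
For $\ell\ge1$, we have $|H_\ell|\le C_\ell t^{-\ell/2}e^{-r^2/(8t)}$. Let
$$U_k:=\sum_{\ell=0}^kH_\ell\,Q_{k,\ell}\rho\qquad\text{and}\qquad v_n:=\sum_{k=0}^n\frac{t^k}{k!}U_k\,.$$
These sections are smooth for $t>0$ and vanish outside $\operatorname{supp}\rho$. Moreover $U_k=O(t^{-k/2})$.

\begin{lemma}\label{lem-2.1}
\ \begin{enumerate}
\item $v_n(t)\rightarrow\rho_\Omega$ in $L^1$ as $t\downarrow0$.
\item $(\partial_t+\tilde D)v_n=O(t^{(n-1)/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v_n=H_0\rho+O(t^{1/2})$, Assertion~(1) follows by dominated convergence.

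Let $\eta$ be a smooth compactly supported section of $V^*$ which is independent of $t$. We have $\partial_tH_\ell=H_{\ell+2}$ and
$dH_\ell=H_{\ell+1}dr$, so the Leibniz rule gives
\begin{equation}\label{eqn-2.b}
(\partial_t+\tilde D)(H_\ell\eta)=H_\ell\tilde D\eta-H_{\ell+1}N\eta+(1-|dr|^2)H_{\ell+2}\eta\,.
\end{equation}
Because $|dr|=1$ near $\partial\Omega$, the function $|r|$ has a positive lower bound on the support of $(1-|dr|^2)\eta$.
The last term is therefore $O(t^\infty)$. By Equation~(\ref{eqn-1.b}),
$Q_{k+1,\ell}=NQ_{k,\ell-1}-\tilde DQ_{k,\ell}$, where $Q_{k,-1}=Q_{k,k+1}=0$.
Taking $\eta=Q_{k,\ell}\rho$ and summing over $\ell$ thus yields
$$(\partial_t+\tilde D)U_k=-U_{k+1}+O(t^\infty)\,.$$
The sum over $k$ now telescopes, and we obtain Assertion~(2):
\[
(\partial_t+\tilde D)v_n=-\frac{t^n}{n!}U_{n+1}+O(t^\infty)=O(t^{(n-1)/2})\,.\qedhere
\]
\end{proof}

\subsection{Passing to the heat content}\label{sect-2.2}
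The next step uses nothing about $\phi$ except that it is integrable.

\begin{lemma}\label{lem-2.2}
$\displaystyle\beta_\Omega(t)=\int_\Omega\langle\phi,v_n(t)\rangle dx+O(t^{(n+1)/2})$.
\end{lemma}

\begin{proof}
For $0<\tau<t$, let $I(\tau):=\int_{\mathcal{O}}\langle u(t-\tau),v_n(\tau)\rangle dx$.
Lemma~\ref{lem-2.1}~(1) and Equation~(\ref{eqn-1.a}) give, respectively,
$$\lim_{\tau\downarrow0}I(\tau)=\beta_\Omega(t)\qquad\text{and}\qquad
\lim_{\tau\uparrow t}I(\tau)=\int_\Omega\langle\phi,v_n(t)\rangle dx\,.$$
Equation~(\ref{eqn-1.a}) also shows that $u$ is bounded in $L^1(\operatorname{supp}\rho)$ for times in $(0,1]$.
As $v_n(\tau)$ has compact support in $\mathcal{O}$, we may integrate by parts and apply Lemma~\ref{lem-2.1}~(2):
$$I'(\tau)=\int_{\mathcal{O}}\langle u(t-\tau),(\partial_\tau+\tilde D)v_n(\tau)\rangle dx=O(\tau^{(n-1)/2})\,,$$
uniformly in $t$. Now integrate over $0<\tau<t$.
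\end{proof}

\subsection{Asymptotic series}\label{sect-2.3}
The integrals which remain are in effect $1$-dimensional.

\begin{lemma}\label{lem-2.3}
\ \begin{enumerate}
\item If $\Re(p)>0$, then $\int_0^\infty s^{p-1}\psi^{(\ell)}(s)ds=\mu_\ell(p)$.
\item If $F\in C^\infty(\Omega)$, then as $t\downarrow0$
$$\int_\Omega r^{-\alpha}F\,(H_\ell-\delta_{\ell0})\,dx\sim
\sum_{q=0}^\infty t^{(1+q-\ell-\alpha)/2}\mu_\ell(1+q-\alpha)\int_{\partial\Omega}[JF]_q\,dy\,.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\psi^{(\ell)}$ with $\ell\ge0$ decreases rapidly on $[0,\infty)$. For $\ell=1$, the integral in Assertion~(1) is
$2^{p-1}\Gamma(p/2)/\sqrt{4\pi}$, which is $\mu_1(p)$ by the duplication formula.
Replacing $(\ell,p)$ by $(\ell+1,p+1)$ multiplies $\mu_\ell(p)$ by $-p$, and integration by parts shows that it
does the same to the integral. Both sides are holomorphic for $\Re(p)>0$, so Assertion~(1) follows for $\ell=0$ and,
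inductively, for $\ell\ge2$.

By Equation~(\ref{eqn-2.a}), the part of $\Omega$ outside the collar contributes $O(t^\infty)$ to the integral in Assertion~(2).
Let $G(r):=\int_{\partial\Omega}(JF)(r,y)dy$ for $0\le r\le\epsilon$, and let $G(r):=0$ for $r>\epsilon$.
After the substitution $r=s\sqrt t$, the collar contributes
$$t^{(1-\ell-\alpha)/2}\int_0^\infty s^{-\alpha}G(s\sqrt t)\psi^{(\ell)}(s)ds\,.$$
By Taylor's theorem, $|G(r)-\sum_{q<n}[G]_qr^q|\le C_nr^n$ for all $r\ge0$. Insert this and apply Assertion~(1).
We obtain the terms with $q<n$, and an error which is $O(t^{(1+n-\ell-\Re(\alpha))/2})$.
\end{proof}

\subsection{The interior terms and the boundary terms}\label{sect-2.4}
Lemma~\ref{lem-2.2} states that
$$\beta_\Omega(t)=\sum_{0\le\ell\le k\le n}\frac{t^k}{k!}\int_\Omega\langle\phi,Q_{k,\ell}\rho\rangle H_\ell\,dx+O(t^{(n+1)/2})\,.$$
Write $H_\ell=\delta_{\ell0}+(H_\ell-\delta_{\ell0})$. Since $Q_{k,0}=(-\tilde D)^k$, the first summand gives
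$\sum_{k\le n}t^k\beta_k^\Omega$. To the second we apply Lemma~\ref{lem-2.3}~(2) with
$F=\langle r^\alpha\phi,Q_{k,\ell}\rho\rangle$. The term indexed by $(k,\ell,q)$ carries the power $t^{(1+j-\alpha)/2}$ with
$j=2k-\ell+q$, and its coefficient is the one displayed in Theorem~\ref{thm-1.2}.
All the terms with $j\le n$ are present because $k\le j$, and those with $j>n$ are $O(t^{(n+1)/2})$ because $\Re(\alpha)<1$. Hence
$$\beta_\Omega(t)=\sum_{k=0}^nt^k\beta_k^\Omega+\sum_{j=0}^nt^{(1+j-\alpha)/2}\beta_{j,\alpha}^{\partial\Omega}+O(t^{(n+1)/2})$$
for every $n$. This proves Theorem~\ref{thm-1.2}, and with it Theorem~\ref{thm-1.1}.\hfill\qed

\section{The proof of Theorem~\ref{thm-1.3}}\label{sect-3}
For $j=0,1,2$, the sum in Theorem~\ref{thm-1.2} has one, two, and four terms, respectively. We add them in
Section~\ref{sect-3.1} and express the result through curvature in Section~\ref{sect-3.2}.
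Section~\ref{sect-3.3} contains an independent check. Throughout, $p:=1-\alpha$, so that $\mu_0(p+j)=\frac12c_{\alpha-j}$.

\subsection{Evaluating the sums}\label{sect-3.1}
On the collar, let $w:=J^{1/2}$, $f:=wr^\alpha\phi$, and $h:=w\rho$. Denote their Taylor coefficients in $r$ by $w_q$, $f_q$, and $h_q$,
and abbreviate $\langle f_q,h_{q'}\rangle$ to $f_qh_{q'}$. Since $r_{;ii}=\partial_r\log J=2w^{-1}(\partial_rw)$, we have
$N\eta=2w^{-1}\partial_r(w\eta)$. Consequently
$$J\langle r^\alpha\phi,Q_{k,k}\rho\rangle=2^k\langle f,\partial_r^kh\rangle\,.$$
The only other operator which occurs for $j\le2$ is $Q_{1,0}=-\tilde D$. Let ``:'' denote covariant differentiation on
$\partial\Omega$ with its induced metric. Splitting the Laplacian into its normal and tangential parts gives
\begin{align*}
-\tilde D\rho|_{r=0}&=2\rho_2+2w_1\rho_1+\rho_{0:aa}+E^*\rho_0\\
&=2h_2+\rho_{0:aa}+(E^*-2w_2)\rho_0\,.
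\end{align*}
We integrate $\langle\phi_0,\rho_{0:aa}\rangle$ by parts over the closed manifold $\partial\Omega$, and set
$$T:=\langle(E-2w_2)\phi_0,\rho_0\rangle-\langle\phi_{0;a},\rho_{0;a}\rangle\,.$$
The triples $(k,\ell,q)$ are $(0,0,0)$ for $j=0$; $(0,0,1)$ and $(1,1,0)$ for $j=1$; and $(0,0,2)$, $(1,1,1)$, $(2,2,0)$, and $(1,0,0)$ for $j=2$.
In this order, they give
\begin{align*}
\beta_{0,\alpha}^{\partial\Omega}&=\int_{\partial\Omega}\mu_0(p)f_0h_0\,dy,\\
\beta_{1,\alpha}^{\partial\Omega}&=\int_{\partial\Omega}\big\{\mu_0(p+1)(f_1h_0+f_0h_1)+2\mu_1(p)f_0h_1\big\}dy,\\
\beta_{2,\alpha}^{\partial\Omega}&=\int_{\partial\Omega}\big\{\mu_0(p+2)(f_2h_0+f_1h_1+f_0h_2)+2\mu_1(p+1)(f_1h_1+2f_0h_2)\\
&\qquad\qquad+4\mu_2(p)f_0h_2+\mu_0(p)(2f_0h_2+T)\big\}dy\,.
\end{align*}
The first line is the asserted formula for $\beta_{0,\alpha}^{\partial\Omega}$. Equation~(\ref{eqn-1.c}) shows that
\begin{gather*}
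2\mu_1(p)=-\tfrac{p+1}p\mu_0(p+1),\qquad\mu_0(p)=\tfrac{p+2}{2p(p+1)}\mu_0(p+2),\\
4\mu_2(p)=-2\mu_1(p+1)=\tfrac{p+2}{p+1}\mu_0(p+2)\,.
\end{gather*}
The other two lines therefore become
\begin{align}
\beta_{1,\alpha}^{\partial\Omega}&=\tfrac12c_{\alpha-1}\int_{\partial\Omega}\big\{f_1h_0-\tfrac1pf_0h_1\big\}dy,\label{eqn-3.a}\\
\beta_{2,\alpha}^{\partial\Omega}&=\tfrac12c_{\alpha-2}\int_{\partial\Omega}
\big\{f_2h_0-\tfrac1{p+1}f_1h_1+\tfrac2{p(p+1)}f_0h_2+\tfrac{p+2}{2p(p+1)}T\big\}dy\,.\label{eqn-3.b}
\end{align}

\subsection{The curvature terms}\label{sect-3.2}
Substitute $f_0=\phi_0$, $f_1=\phi_1+w_1\phi_0$, and $f_2=\phi_2+w_1\phi_1+w_2\phi_0$, and likewise for $h$.
The terms free of $w_1$ and $w_2$ are exactly the terms of Theorem~\ref{thm-1.3} which are free of $L$ and $\operatorname{Ric}$.
What remains within the braces is $\frac{p-1}pw_1\langle\phi_0,\rho_0\rangle$ in Equation~(\ref{eqn-3.a}), and
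$$\frac p{p+1}w_1\langle\phi_1,\rho_0\rangle+\frac{2-p}{p(p+1)}w_1\langle\phi_0,\rho_1\rangle
+\frac{pw_2-w_1^2}{p+1}\langle\phi_0,\rho_0\rangle$$
in Equation~(\ref{eqn-3.b}). Bochner's formula applied to $|dr|^2=1$ gives
$\partial_r(r_{;ii})=-|\nabla^2r|^2-\operatorname{Ric}_{mm}$. Since $\partial_r\log J=r_{;ii}$, it follows that
$$\log J=-L_{aa}r-\tfrac12(L_{ab}L_{ab}+\operatorname{Ric}_{mm})r^2+O(r^3)\,.$$
Thus
\begin{gather*}
w_1=-\tfrac12L_{aa},\qquad w_2=\tfrac18L_{aa}L_{bb}-\tfrac14(L_{ab}L_{ab}+\operatorname{Ric}_{mm}),\\
pw_2-w_1^2=\tfrac{p-2}8L_{aa}L_{bb}-\tfrac p4(L_{ab}L_{ab}+\operatorname{Ric}_{mm})\,.
\end{gather*}
Inserting these values, with $p=1-\alpha$, gives the remaining terms of Theorem~\ref{thm-1.3}.\hfill\qed

\subsection{The unit ball}\label{sect-3.3}
Let $D$ be the scalar Laplacian of $\mathbb{R}^m$, let $\alpha=0$, and let $\phi=\rho=1$. Theorem~\ref{thm-1.3} gives the coefficient of $t^{3/2}$ as
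$$\frac1{12\sqrt\pi}\int_{\partial\Omega}(L_{aa}L_{bb}+2L_{ab}L_{ab})dy\,.$$
This agrees with the result of \cite{AMM}, in the form stated in the introduction to \cite{ARR}.
For the unit ball in $\mathbb{R}^3$ it equals $\frac83\sqrt\pi$, while the printed constant discussed in Remark~\ref{rem-1.4}
would give $8\sqrt\pi$. Two unit balls whose centres are at distance $d\le2$ overlap in volume
$\frac{4\pi}3-\pi d+\frac\pi{12}d^3$, so we can also compute directly:
\begin{align*}
\beta_\Omega(t)&=(4\pi t)^{-3/2}\int_{\mathbb{R}^3}e^{-|x|^2/(4t)}\operatorname{vol}(\Omega\cap(\Omega+x))dx\\
&=\tfrac{4\pi}3-4\sqrt\pi\,t^{1/2}+\tfrac83\sqrt\pi\,t^{3/2}+O(t^\infty)\,.
\end{align*}

\section{The initial condition}\label{sect-4}
For completeness, we recall why the initial temperature is attained in $L^1$, as stated in Equation~(\ref{eqn-1.a}),
in each of the settings of Section~\ref{sect-1.1}.

\subsection{Compact ambient manifolds}
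In settings (1) and (3), $e^{-tD}$ has a smooth kernel for $t>0$ and its transpose is $e^{-t\tilde D}$.
For smooth data supported in the interior of $M$, both give solutions which are smooth up to $t=0$ and vanish on $\partial M$.
Let $\eta(t)$ be such a solution for $\tilde D$. Choose a fibre metric on $V^*$ and a compatible connection $\nabla'$.
Then $\tilde D-\nabla'^*\nabla'$ has order at most one. With $\Delta_g$ the non-negative scalar Laplacian, it follows that
$$(\partial_t+\Delta_g)|\eta|^2\le-2|\nabla'\eta|^2+C|\eta|(|\nabla'\eta|+|\eta|)\le2c|\eta|^2$$
for constants $C$ and $c$ independent of $\eta$.
The maximum principle gives $\|\eta(t)\|_\infty\le e^{ct}\|\eta(0)\|_\infty$. By duality, $e^{-tD}$ has norm at most $e^{ct}$ on $L^1$.
As $t\downarrow0$ it converges to the identity on a dense subspace of $L^1$, and hence on all of $L^1$.

\subsection{Euclidean space}
For the Laplacian, $u(t)$ is the convolution of $\phi_\Omega$ with the Gaussian approximate identity, so Equation~(\ref{eqn-1.a}) holds.
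For a general $D$, some condition at infinity is needed to define $u$, but the choice is immaterial.
Let $u$ be any smooth solution which tends to $\phi_\Omega$ as a distribution, and let $u_B$ be the Dirichlet solution on a
ball $B$ which contains $\Omega$ in its interior. Extended by zero to $t\le0$, the difference $u-u_B$ is a distributional solution of the
heat equation in the interior of $B$. Distributional solutions of a parabolic system with smooth coefficients are smooth \cite{E}.
So $u-u_B\rightarrow0$ uniformly near $\Omega$, and Equation~(\ref{eqn-1.a}) passes from $u_B$ to $u$.

\end{document}
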